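# Rational curves and R-equivalence over local fields of positive characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a smooth projective variety over a field $K$. (Varieties are assumed to be geometrically integral.) *R-equivalence* is the equivalence relation on $X(K)$ generated by $f(0)\sim f(\infty)$, where $f$ runs through the $K$-morphisms $\mathbb P^1\to X$ [Ma].

Suppose that $K$ is a local field and $X(K)\neq\emptyset$. In characteristic zero, $X(K)/R$ is finite exactly when $X$ is rationally connected. One implication is a theorem of Kollár [Ko2, 1.5]. The other follows from [Gr-Ha-St] by the argument of [Ko2, 4.4].

In characteristic $p$, Kollár's theorem gives finiteness for separably rationally connected varieties. Many other varieties, including some of general type, are rationally connected and even unirational [Sh1], and finiteness has been expected to extend beyond the separable case (cf. [Ko2, 1.2]). As far as I know, the following question has been open even for surfaces.

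*Question* 1.1. Which smooth projective varieties over $\mathbb F_q((t))$ have only finitely many $R$-equivalence classes?

This paper answers the question for surfaces. In every dimension, it shows that finiteness forces the canonical class to be non-pseudo-effective.

1.2. In characteristic zero, a family of rational curves that covers $X$ is generically smooth over $X$. Its general member $C$ is therefore free, and $-K_X\cdot C\geq 2$. In characteristic $p$ one would like to argue that an inseparable family accounts for very few $K$-points. This is false, because Sard's theorem fails. For $K=k((t))$ with $k$ perfect, the map
$$\mathbb A^p\to\mathbb A^1,\qquad (c_0,\dots,c_{p-1})\mapsto \sum_i t^ic_i^p \tag{1.2.1}$$
has zero derivative, yet it is bijective on $K$-points. We show that the inequality $-K_X\cdot C\geq2$ survives nonetheless.

*Definition* 1.3. Let $K=k((t))$, where $k$ is a perfect field of characteristic $p$, and let $X$ be a smooth $K$-variety. A subset of $X(K)$ is *negligible* if it is contained in a countable union of closed, nowhere dense subsets for the $t$-adic topology. If $k$ is finite, we also require these subsets to have measure zero. By Baire's theorem, a nonempty open set is never negligible.

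THEOREM 1.4. *Let $k$ be a perfect field of characteristic $p$, and let $X$ be a smooth projective variety over $K=k((t))$. There is a negligible set $\Sigma\subset X(K)$ with the following property. If $f:\mathbb P^1\to X$ is a nonconstant $K$-morphism and $f(\mathbb P^1(K))\not\subset\Sigma$, then*

1. *$\deg f^*D\geq0$ for every effective divisor $D$ on $X_{\bar K}$, and*
2. *$\deg f^*K_X\leq-2$.*

In the next two corollaries, $K$ and $X$ are as in (1.4) and $\dim X>0$.

COROLLARY 1.5. *Assume that $K_X$ is pseudo-effective, for instance that $X$ has nonnegative Kodaira dimension. Then*:

1. *Outside a negligible set, every point of $X(K)$ is alone in its $R$-equivalence class.*
2. *Every $R$-equivalence class is negligible. If $X(K)\neq\emptyset$, there are uncountably many classes.*
3. *Every rational map $\mathbb A^N\dashrightarrow X$ over $K$ sends the $K$-points of its domain into a negligible set.*

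COROLLARY 1.6. *Assume that some $R$-equivalence class is not negligible. (This holds if $X(K)/R$ is nonempty and at most countable.) Then $X_{\bar K}$ is rationally chain connected and $K_X$ is not pseudo-effective. In particular, if $X_{\bar K}$ has Picard number one, then $X$ is Fano.*

COROLLARY 1.7. *Let $X$ be a smooth projective surface over a local field $K$ of positive characteristic, with $X(K)\neq\emptyset$. The following are equivalent*:

1. *$X(K)/R$ is finite.*
2. *$X(K)/R$ is at most countable.*
3. *Some $R$-equivalence class is not a set of measure zero.*
4. *$X_{\bar K}$ is rational.*

*Example* 1.8. Let $q\geq3$ be a power of $p$. The surface $\sum_{i=0}^3x_i^{q+1}=0$ is unirational over a suitable finite field $k$ [Sh1]. Its canonical class is effective, so over $k((t))$ almost every point is $R$-equivalent only to itself. The same holds for the unirational Godeaux surfaces of [Sh2], which have $p_g=0$.

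*Remark* 1.9. Question (1.1) is not completely answered here in dimension $\geq3$. A gap remains between the necessary conditions of (1.6) and separable rational connectedness. I do not claim that the curves in (1.4) are free.

The main step of the proof is a ramification formula for certain inseparable morphisms, (3.4). It uses three known tools.

- Weil restriction along Frobenius is the functor underlying Kato's relative perfection [Ka]. In coordinates, it gives the $\lambda$-functions of the theory of separably closed fields [Del].
- Jets twisted by a derivation of the ground field are used as in [Bu-Vo].
- Sets of arcs are measured by the dimensions of their truncations, as in [De-Lo]. The use of semicontinuity for these dimensions goes back to [Mus].

## 2. Separability lemmas

In Sections 2 and 3, $K$ is a field of characteristic $p$ with an element $t$ such that $1,t,\dots,t^{p-1}$ is a basis of $K$ over its subfield of $p$th powers. All varieties are quasi-projective.

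2.1. For a $K$-algebra $A$, set $A^{(p)}=A\otimes_{K,\mathrm{Frob}}K$. For a quasi-projective $K$-scheme $Y$, the functor $A\mapsto Y(A^{(p)})$ is represented by a $K$-scheme $Y_1$. This is the Weil restriction of $Y$ along the Frobenius of $K$ [Bo-Lu-Ra, 7.6].

The relative Frobenius $A^{(p)}\to A$, $a\otimes b\mapsto a^pb$, induces a natural morphism $\epsilon:Y_1\to Y$. Iterating, we get $\epsilon^e:Y_e\to Y$. A morphism $\phi:Z\to Y$ induces $\phi_e:Z_e\to Y_e$. We use the following properties.

1. $(\mathbb A^1)_1=\mathbb A^p$, and $\epsilon$ is the map (1.2.1). The functor preserves products, open immersions and smooth morphisms. It commutes with separable algebraic extensions of $K$.

2. If $Y\to Y'$ is étale, then $Y_1=Y\times_{Y'}Y'_1$, since the relative Frobenius is a universal homeomorphism. Hence, for a smooth variety $Y$, the map $\epsilon$ is faithfully flat with geometrically irreducible fibers, and $Y_1$ is a smooth variety of dimension $p\dim Y$.

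3. If every element of $A$ can be written uniquely as $\sum_{i<p}t^ic_i^p$, then $\epsilon:Y_1(A)\to Y(A)$ is bijective. This applies to $A=K$.

4. A morphism $T\to Y$ that factors through the relative Frobenius $T\to T^{(p)}$ lifts to $Y_1$. If $T$ is a smooth variety, the lift is unique, because $t$ is not a $p$th power in $K(T)$.

*Definition* 2.2. A morphism $\phi:Z\to X$ of smooth varieties is *fully dominant* if $\phi_e:Z_e\to X_e$ is dominant for every $e\geq0$.

This property is not affected by shrinking $Z$ and $X$, or by separable algebraic extensions of $K$. Smooth morphisms are fully dominant, and so are composites of fully dominant morphisms. If $\psi\circ\phi$ is fully dominant, then so is $\psi$.

If $K$ is separably closed, then $K$-points are dense on smooth varieties. In that case (2.1.3) shows that a morphism which is surjective on $K$-points is fully dominant. In particular $\epsilon^e$ is fully dominant.

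The following is our substitute for Sard's theorem.

LEMMA 2.3. *Let $K=k((t))$ with $k$ perfect. If $\phi:Z\to X$ is not fully dominant, then $\phi(Z(K))$ is negligible.*

*Proof.* The map (1.2.1) is an isomorphism of topological groups on $K$-points. By (2.1.2), $\epsilon^e:X_e(K)\to X(K)$ is therefore a homeomorphism, and it preserves sets of measure zero if $k$ is finite.

For some $e$, the image of $\phi_e$ lies in a proper closed subset $W\subset X_e$. The set $W(K)$ is negligible. By (2.1.3),
$$\phi(Z(K))=\epsilon^e\phi_e(Z_e(K))\subset\epsilon^e(W(K)).\qquad\square$$

From here to the end of Section 3, $K$ is separably closed.

*Definition* 2.4. *Coordinates* on a smooth variety $U$ are an étale morphism $u:U\to\mathbb A^d$. We write $du=du_1\wedge\dots\wedge du_d$. For $0\leq\rho\leq d$, the *modification* of $(U,u)$ in the first $\rho$ coordinates is
$$U'=U\times_{\mathbb A^\rho}(\mathbb A^\rho)_1=\Bigl\{u_a=\sum_{i<p}t^ic_{ai}^p\ \text{ for }a\leq\rho\Bigr\}\subset U\times\mathbb A^{p\rho}.$$
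It has the *induced coordinates* $(c_{ai},u_{\rho+1},\dots,u_d)$.

The map $\epsilon$ factors as $U_1\to U'\to U$. Both arrows are surjective, and both are bijective on $K$-points. Thus $U'$ is a smooth variety of dimension $d+(p-1)\rho$. For $\rho=d$ we have $U'=U_1$.

PROPOSITION 2.5. *Let $\phi:Z\to X$ be fully dominant. Let $Y\subset X$ be a nonempty open set with coordinates $x=x^0$, and let $x^i$ be the induced coordinates on $Y_i$. Then there is a commutative diagram of smooth varieties*
$$\begin{array}{ccccccccc}
Z&\supset&U^0&\leftarrow&U^1&\leftarrow&\cdots&\leftarrow&U^e\\
\downarrow&&\downarrow{\scriptstyle\phi^0}&&\downarrow{\scriptstyle\phi^1}&&&&\downarrow{\scriptstyle\phi^e}\\
X&\supset&Y&\leftarrow&Y_1&\leftarrow&\cdots&\leftarrow&Y_e,
\end{array}$$
*with $U^0$ open in $Z$ and with coordinates $u^i$ on $U^i$, such that the following hold. Here $\alpha:U^e\to Z$ denotes the composite.*

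1. *For $i\geq1$, $U^i$ is open in a modification of $(U^{i-1},u^{i-1})$. We denote the induced coordinates on $U^i$ by $v^i$.*
2. *$\phi^e$ is smooth. If it is étale, then $u^e=x^e\circ\phi^e$.*
3. *$d\alpha$ is injective on $\ker d\phi^e$.*
4. *There are a nonempty open set $V\subset Z_e$ and a morphism $\pi:V\to U^e$ with $\alpha\circ\pi=\epsilon^e|_V$.*

*Proof.* Set $d=\dim Z$ and $n=\dim X$, and let $\rho$ be the generic rank of $d\phi$. Renumber the $x_j$ so that the pull-backs of $dx_1,\dots,dx_\rho$ are generically independent. Choose an open set $U^0\subset\phi^{-1}(Y)$ with coordinates $u^0$ whose first $\rho$ members are $\phi^*x_1,\dots,\phi^*x_\rho$. If $\rho=n$, we stop.

Otherwise, let $U'$ be the modification of $U^0$ in these $\rho$ coordinates. On $U'$ the functions $x_1,\dots,x_\rho$ have zero differential over $K$. By the choice of $\rho$, so do all the $x_j$. The kernel of $d$ on $K(U')$ is
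$$K\cdot K(U')^p=\bigoplus_{i<p}t^iK(U')^p.$$
Hence $x_j=\sum_it^ix_{ji}^p$ for unique $x_{ji}\in K(U')$. These functions define a lift $\phi^1$ to $Y_1$ on an open subset of $U'$. Note that $x_{ai}=c_{ai}$ for $a\leq\rho$.

By the uniqueness in (2.1.4), the composite $(U^0)_1\to U'\dashrightarrow Y_1$ agrees with $\phi_1$. Thus $\phi^1$ is fully dominant, and
$$0\leq\dim U'-\dim Y_1=(d-n)-(p-1)(n-\rho)<d-n.$$
Now repeat the construction with $\phi^1$. The relative dimension drops at each step, so the process stops. This gives (1) and (2).

A tangent vector to $U^1$ killed by $d\phi^1$ is killed by all the $dc_{ai}$. If it is nonzero, its image in $U^0$ is therefore nonzero, and this image is killed by $d\phi^0$. The same holds at every step, which proves (3).

For (4), we construct inductively open sets $V^i\subset Z_i$ and morphisms $V^i\to U^i$ over $Z$ that are surjective on $K$-points. Start with $V^0=U^0$. Given $V^i\to U^i$, compose $(V^i)_1\to(U^i)_1$ with the map from $(U^i)_1$ to the modification of $U^i$. The composite is surjective on $K$-points. Let $V^{i+1}$ be the preimage of $U^{i+1}$. $\square$

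## 3. A ramification formula

3.1. Set $\kappa=\bar K$, $O=\kappa[[s]]$ and $L=\kappa((s))$. Since $t$ is a $p$-basis of $K$, the field $K$ is formally étale over $\mathbb F_p(t)$. So there is a unique homomorphism $\iota:K\to O$ with
$$\iota(t)=t+s\quad\text{and}\quad\iota(a)\equiv a\bmod s\ \text{ for all }a\in K.$$
We always view $O$, $O/s^N$ and $L$ as $K$-algebras through $\iota$.

The elements $(t+s)^i$, $0\leq i<p$, form a basis of $O$ over $\kappa[[s^p]]$. Therefore the map
$$E:L^{\oplus p}\to L,\qquad E(c)=\sum_i(t+s)^ic_i^p,$$
is an additive homeomorphism, and
$$E\bigl((s^NO)^{\oplus p}\bigr)=s^{pN}O\quad\text{for every }N\in\mathbb Z. \tag{3.1.1}$$
In particular $Z_e(O)=Z(O)$ for a smooth variety $Z$, and modifications induce homeomorphisms on $L$-points.

Elements of $Z(O)$ are called *arcs*. Every arc has a closed point in $Z(\kappa)$ and a generic point in $Z(L)$. The set $Z(O/s^N)$ is the set of points of a smooth irreducible $\kappa$-variety of dimension $N\dim Z$, and the truncation $Z(O)\to Z(O/s^N)$ is surjective.

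*Definition* 3.2. Let $S\subset L^n$ be nonempty and bounded, and let $\Lambda\subset L^n$ be an $O$-lattice. The image of $S$ in $L^n/\Lambda$ lies in a finite-dimensional $\kappa$-vector space. Let $\dim(S\bmod\Lambda)$ be the dimension of its Zariski closure. Set
$$\delta(S)=\inf_\Lambda\bigl(\dim(S\bmod\Lambda)-[O^n:\Lambda]\bigr)\in\mathbb Z\cup\{-\infty\},$$
where $[O^n:\Lambda]\in\mathbb Z$ is the relative length.

The expression in parentheses does not increase when $\Lambda$ shrinks. So the infimum can be computed on any family of lattices forming a basis of neighborhoods of $0$. Clearly $\delta$ is translation invariant and $\delta(s^rO^n)=-nr$.

LEMMA 3.3.

1. *The map $E\times\mathrm{id}:L^{\oplus p}\times L^{n-1}\to L^n$ preserves $\delta$.*
2. *Let $u,v$ be two systems of coordinates on a smooth variety $U$, and let $a\in U(L)$. For every nonempty subset $S$ of a sufficiently small neighborhood of $a$,*
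$$\delta(v(S))=\delta(u(S))-\operatorname{ord}_s\frac{dv}{du}(a).$$

*Proof.* By (3.1.1), $E\times\mathrm{id}$ maps $(s^NO)^{\oplus(p+n-1)}$ onto $s^{pN}O\times(s^NO)^{\oplus(n-1)}$. These two lattices have the same relative length. On finite-dimensional truncations, the induced map is a bijective homomorphism of algebraic groups, hence a Zariski homeomorphism. This proves (1).

For $A\in GL_d(L)$, the definition gives $\delta(AS)=\delta(S)-\operatorname{ord}_s\det A$. Near $a$, and up to translations, $v\circ u^{-1}$ has the form $w\mapsto A(w+h(w))$. Here $A$ is the Jacobian matrix and $h$ is a convergent power series of order $\geq2$.

For large $r$, the map $w\mapsto w+h(w)$ is a bijective isometry of $s^rO^d$. This map and its inverse induce mutually inverse polynomial maps of $s^rO^d/s^NO^d$ for every $N\geq r$. So it preserves $\delta$, and (2) follows. $\square$

THEOREM 3.4. *In the situation of* (2.5), *assume that $\phi^e$ is étale. Then the line bundle*
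$$\mathcal L=(\epsilon^e)^*\bigl(\omega_Z\otimes\phi^*\omega_X^{-1}\bigr)$$
*on $Z_e$ has a nonzero global section.*

For $e=0$ this is the usual ramification formula. For $e>0$ the morphism $\phi$ is inseparable and $\dim Z>\dim X$.

*Proof.* Set $d=\dim Z$ and $n=\dim X$. Pull back the functions $du^i/dv^i$ to $V$ through $\pi$, and put
$$J=\prod_{i=1}^e\frac{du^i}{dv^i},\qquad\sigma=J\cdot du^0\otimes(dx)^{-1}.$$
Then $\sigma$ is a nonzero rational section of $\mathcal L$. We prove that it has no poles.

Suppose that it has a pole along a prime divisor of $Z_e$. Choose a $\kappa$-point of this divisor that lies on no other component of $\operatorname{div}\sigma$. Since $Z_e$ is smooth, there is an arc $\gamma\in Z_e(O)$ with this closed point whose generic point lies in $V$. Then
$$\operatorname{ord}_\gamma\sigma<0. \tag{3.4.1}$$

View $\gamma$ also as an arc of $Z$. Choose open sets $Z'\subset Z$ and $X'\subset X$, with coordinates $u'$ and $x'$, such that $\gamma\in Z'(O)$ and $\phi(Z')\subset X'$. For $r\geq1$, let $B_r\subset Z'(O)$ be the set of arcs congruent to $\gamma$ modulo $s^r$. The map $u'$ identifies $B_r$ with a translate of $s^rO^d$. We estimate $\delta(x'\phi(B_r))$ in two ways.

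*Step* 1. *For all large $r$,*
$$\delta(x'\phi(B_r))=-dr-\operatorname{ord}_\gamma\sigma. \tag{3.4.2}$$

Each map $U^i(L)\to Z(L)$ is a homeomorphism onto an open set containing the generic point of $\gamma$. So for large $r$, the set $B_r$ is the image of a small neighborhood $S^i\subset U^i(L)$ of the corresponding point. By (3.3.1),
$$\delta(v^i(S^i))=\delta(u^{i-1}(S^{i-1})).$$
By (3.3.2),
$$\delta(u^i(S^i))=\delta(v^i(S^i))-\operatorname{ord}_\gamma\frac{du^i}{dv^i}.$$
Next apply (3.3.1) along the bottom row of (2.5), and use $u^e=x^e\circ\phi^e$. This gives
$$\delta(x\phi(B_r))=\delta(x^e\phi^e(S^e))=\delta(u^e(S^e))=\delta(u^0(B_r))-\operatorname{ord}_\gamma J.$$
Finally, use (3.3.2) to pass from $u^0$ to $u'$ and from $x$ to $x'$. We obtain
$$\delta(x'\phi(B_r))=-dr-\operatorname{ord}_\gamma\Bigl(J\cdot\frac{du^0}{du'}\cdot\frac{dx'}{dx}\Bigr).$$
The function in parentheses is the coefficient of $\sigma$ with respect to the local generator $du'\otimes(dx')^{-1}$ of $\mathcal L$. This proves (3.4.2).

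*Step* 2. *For every $r\geq1$,*
$$\delta(x'\phi(B_r))\leq-dr. \tag{3.4.3}$$

Set $N=p^er$ and consider the morphism of $\kappa$-varieties
$$\Phi:Z'(O/s^N)\to Z'(O/s^r)\times(O/s^N)^n,\qquad\beta\mapsto\bigl(\beta\bmod s^r,\ x'\phi(\beta)\bigr).$$
We claim that its image has dimension at most $nN$.

Call an arc $\beta\in Z'(O)$ *good* if the corresponding arc of $Z_e$ lies in $V(O)$. The morphism $(Z')_e(O/s^N)\to Z'(O/s^N)$ is surjective and its source is irreducible. So the truncations of the good arcs form a dense constructible subset $G\subset Z'(O/s^N)$.

Let $\beta$ be a good arc, and suppose that we know $x'\phi(\beta)$ modulo $s^N$.

- Since $x'$ is étale, there are only finitely many possibilities for $\phi(\beta)\in Y(O)$ modulo $s^N$.
- By (3.1.1), each of these determines the lift $\phi^e\pi(\beta)\in Y_e(O)$ modulo $s^r$.
- Since $\phi^e$ is étale, there are only finitely many possibilities for $\pi(\beta)$ modulo $s^r$, and hence for $\beta=\alpha\pi(\beta)$ modulo $s^r$.

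Thus the projection $\Phi(G)\to(O/s^N)^n$ has finite fibers, which proves the claim.

The source of $\Phi$ is irreducible of dimension $dN$. Consequently *every* irreducible component of *every* nonempty fiber of $\Phi$ has dimension at least $(d-n)N$. This includes the fibers that contain no good arc.

The truncation of $B_r$ modulo $s^N$ is irreducible of dimension $d(N-r)$, and it is a union of fibers of $\Phi$. Therefore
$$\dim\bigl(x'\phi(B_r)\bmod s^N\bigr)\leq d(N-r)-(d-n)N=nN-dr.$$
This gives (3.4.3).

Together, (3.4.2) and (3.4.3) imply $\operatorname{ord}_\gamma\sigma\geq0$, contradicting (3.4.1). $\square$

## 4. Proof of the main theorem

We first prove a statement about a single family of curves.

THEOREM 4.1. *Let $K$ be a separably closed field of characteristic $p$ with $[K:K^p]=p$. Let $M$ be a smooth affine variety, $X$ a smooth projective variety, and $\phi:M\times\mathbb P^1\to X$ a fully dominant morphism. Assume that the derivative of $\phi$ along $\mathbb P^1$ is not identically zero. Then the curves $f_m=\phi(m,\cdot)$ satisfy $\deg f_m^*K_X\leq-2$.*

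*Proof.* The degree does not depend on $m$. We use induction on $\dim M$. Apply (2.5) to $Z=M\times\mathbb P^1$.

Assume first that $\phi^e$ is not étale. Choose $\zeta\in U^e(K)$ such that the derivative of $\phi$ along $\mathbb P^1$ is nonzero at $\alpha(\zeta)=(m,z)$. Let $w$ be a nonzero vector in the kernel of $d\phi^e$ at $\zeta$.

By (2.5.3), $d\alpha(w)\neq0$. This vector is killed by $d\phi$, so it is not tangent to $\{m\}\times\mathbb P^1$. Hence its image in the tangent space of $M$ is nonzero, and in particular $\dim M>0$. Choose a function $h$ on $M$ that vanishes at $m$ and whose differential does not kill this image.

Let $M'$ be a smooth, connected, affine neighborhood of $m$ in the hypersurface $(h=0)$. The morphism $(\phi^e,h):U^e\to Y_e\times\mathbb A^1$ is smooth at $\zeta$. So $\zeta$ has a connected neighborhood $T$ in $(h=0)\subset U^e$ that is smooth over $Y_e$ and maps into $M'\times\mathbb P^1$.

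The composite $T\to Y_e\to X$ is fully dominant, and it factors through $M'\times\mathbb P^1$. Thus $M'\times\mathbb P^1\to X$ is fully dominant. This family contains $f_m$, whose derivative is nonzero, so the induction hypothesis applies.

Now assume that $\phi^e$ is étale. Let $\sigma$ be the section given by (3.4). Choose a point $\zeta\in Z_e(K)$ with $\sigma(\zeta)\neq0$. After a change of coordinate on $\mathbb P^1$, its image in $Z$ is $(m,0)$.

The morphism $\mathbb P^1\to Z$, $z\mapsto(m,z^{p^e})$, factors through the $e$-fold relative Frobenius of $\mathbb P^1$. So it lifts to a morphism $g:\mathbb P^1\to Z_e$. By (2.1.3), $g(0)=\zeta$. Hence $g^*\sigma\neq0$, and
$$0\leq\deg g^*\mathcal L=p^e\bigl(-2-\deg f_m^*K_X\bigr).\qquad\square$$

4.2. *Proof of* (1.4). Let $H\subset\operatorname{Hom}(\mathbb P^1,X)$ be the open subscheme of morphisms with nonzero derivative. It is a countable union of quasi-projective $K$-schemes [Ko1, I.1.10].

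In a $K$-scheme of finite type, the reduced closure of the set of $K$-points is geometrically reduced, hence generically smooth. Also, a smooth connected $K$-scheme with a $K$-point is geometrically integral. By Noetherian induction, $H(K)$ is therefore the union of the sets $M_j(K)$ for countably many smooth affine varieties $M_j\subset H$.

Let $\psi_j:M_j\times\mathbb P^1\to X$ be the evaluation morphism. Define $\Sigma$ to be the union of the sets $\psi_j(M_j(K)\times\mathbb P^1(K))$ over those $j$ for which $\psi_j$ is not fully dominant. By (2.3), $\Sigma$ is negligible.

Let $f$ be as in (1.4). By Lüroth's theorem, $f=f'\circ g$ over $K$, where $g:\mathbb P^1\to\mathbb P^1$ is finite and $f'$ is birational onto its image. Then $f'$ has nonzero derivative, so $[f']\in M_j(K)$ for some $j$. Since $f'(\mathbb P^1(K))\not\subset\Sigma$, the morphism $\psi_j$ is fully dominant.

In particular $\psi_j$ is dominant, so the general curve of this family is not contained in a given divisor $D$. This gives $\deg f'^*D\geq0$. Applying (4.1) over the separable closure of $K$ gives $\deg f'^*K_X\leq-2$. Multiplying by $\deg g$, we obtain both inequalities for $f$. $\square$

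## 5. Proof of the corollaries

5.1. *Proof of* (1.5). If $K_X$ is pseudo-effective, then (1.4.1) implies $\deg f^*K_X\geq0$, which is incompatible with (1.4.2). Hence $f(\mathbb P^1(K))\subset\Sigma$ for every nonconstant $K$-morphism $f:\mathbb P^1\to X$. This proves (1).

It follows that every $R$-equivalence class is a single point or a subset of $\Sigma$. In both cases it is negligible. A nonempty $X(K)$ is not a countable union of negligible sets, so (2) holds.

Let $\psi:\mathbb A^N\dashrightarrow X$ be nonconstant, and let $a$ be a $K$-point of its domain. Choose another such point $b$ with $\psi(b)\neq\psi(a)$. The restriction of $\psi$ to the line through $a$ and $b$ extends to a nonconstant morphism $\mathbb P^1\to X$. Thus $\psi(a)\in\Sigma$. This proves (3), the constant case being clear. $\square$

5.2. *Proof of* (1.6). By (1.5.2), $K_X$ is not pseudo-effective. If the Picard number is one, this means that $-K_X$ is ample.

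Let $x$ be a point whose class is not negligible. For $d\geq1$, let $W_d\subset X_{\bar K}$ be the union of $x$ and of all connected curves through $x$ that have degree at most $d$ and rational components. This set is closed, because Chow varieties are proper and rational curves specialize to unions of rational curves [Ko1, II.2].

The class of $x$ is contained in $\bigcup_dW_d$. If $W_d\neq X_{\bar K}$, then $W_d\cap X(K)$ is negligible. Hence $W_d=X_{\bar K}$ for some $d$, and $X_{\bar K}$ is rationally chain connected. $\square$

5.3. *Proof of* (1.7). Clearly (1) implies (2). Since $X(K)$ has positive measure, (2) implies (3).

Assume (3). By (1.6), $X_{\bar K}$ has Kodaira dimension $-\infty$. The classification of surfaces [Mum] shows that it is birational to $B\times\mathbb P^1$ for a smooth projective curve $B$. If $B$ had positive genus, the projection to $B$ would be a morphism on $X_{\bar K}$ contracting every rational curve. This contradicts rational chain connectedness, so (4) holds.

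Finally, a smooth projective rational surface is separably rationally connected. Thus (4) implies (1) by [Ko2, 1.5], which states that a smooth proper variety over a local field has finitely many $R$-equivalence classes if it is geometrically separably rationally connected. $\square$
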